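# A short proof that norms of random matrix products converge uniformly in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kargin proved that, for products of rotationally invariant $N\times N$ random matrices that are Gaussian or have uniformly bounded normalised singular values, the convergence in the Furstenberg–Kesten theorem is uniform in $N$. We give a short, self-contained proof by estimating one moment of the image of one Gaussian vector. The proof treats both of Kargin's cases and all dimensions together, and it gives an explicit rate. It also yields a necessary and sufficient condition for uniform convergence under Kargin's variance assumption.

## 1. Introduction

Write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For a real $N\times N$ matrix $X$, put $s(X)=N^{-1}\operatorname{tr}X^{\mathsf T}X$. A random matrix $X$ is *rotationally invariant* if $U^{\mathsf T}XU$ has the law of $X$ for every fixed orthogonal $U$. Only this invariance under conjugation is assumed.

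For each $N\ge1$, let $X,X_1,X_2,\dots$ be i.i.d. rotationally invariant $N\times N$ matrices. We suppress their dependence on $N$. Fix a unit vector $v$ and put
$$\Pi_n=X_n\cdots X_1,\qquad \lambda=\mathbb E\log|Xv|.$$
We consider two cases.

* **(G)** The entries of $X$ are independent $\mathcal N(0,\sigma^2/N)$ variables, with $\sigma>0$. In this case set $b=1$ and $V=0$.
* **(B)** Almost surely $0<\|X\|^2\le b\,s(X)$, and $\operatorname{Var}\log s(X)\le V$. The constants $b\ge1$ and $V<\infty$ do not depend on $N$.

**Kargin's theorem** [8, Theorem 2]. *In either case, for every $\delta>0$ there is an $n_0$ such that*
$$\mathbb P\big\{\,|n^{-1}\log\|\Pi_n\|-\lambda|\ge\delta\,\big\}\le\delta\qquad\text{for all } n\ge n_0\text{ and all }N\ge1.\tag{1}$$

Kargin also assumes $\mathbb E\log^+\|X\|<\infty$, which is automatic in both cases.

### Previous work

For fixed $N$, the convergence of $n^{-1}\log\|\Pi_n\|$ is due to Furstenberg and Kesten [3]. The formula for the limit in invariant models goes back to Cohen and Newman [2].

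Kargin's is the only previous proof of the full statement (1) that I know. It takes a union bound over an $\varepsilon$-net of the sphere, and so needs a large deviation bound with exponent proportional to $nN$. In case (G) that bound comes from Stirling's formula. In case (B) it comes from von Neumann's moment formula, followed by a tail bound, an estimate of a Laplace transform, and a second tail bound. The Furstenberg–Kesten theorem is then used twice, to handle small $N$ and to identify the limit. The resulting $n_0$ is not explicit.

For Gaussian matrices, Hanin and Paouris [5] compare $\|\Pi_n\|$ with $|\Pi_nv|$ by a small-ball estimate; see also [4, 6]. This costs an error of order $(\log N)/n$, so it requires $n\gg\log N$ and does not give (1). Nguyen [9] obtains explicit rates for matrices with i.i.d. entries, a class that does not contain (B).

### What is new

The main contribution is the proof in Section 2, which gives the following stronger statement.

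**Theorem 1.** *In either case, for all $n,N\ge1$,*
$$\mathbb E\,\Big|\frac1n\log\|\Pi_n\|-\lambda\Big|\;\le\;\frac{3+\log(8bn)}{2n}+2\sqrt{\frac b{Nn}}+\frac12\sqrt{\frac Vn}.$$

The right side is at most $\delta^2$ for all $N\geq 1$ once $n\ge n_0(\delta,b,V)$. Markov's inequality then gives (1).

The proof uses no net, no large deviation bound and no ergodic theorem. Its tools are Jensen's inequality and Gaussian integration by parts. The idea is that for a Gaussian vector $g$, the $2m$-th moment of $|\Pi_ng|$ factorises exactly over the $n$ matrices. Estimating $\log\|\Pi_n\|$ by this moment causes two errors, of orders $\log\frac N{m+1}$ and $bnm/N$. Taking $m$ of order $N/(bn)$ removes $N$ from both.

The separate devices are known. The factorisation is from [2]. Replacing a maximum over the sphere by a high moment is a classical idea; see Barvinok [1]. The case $m=0$ of our argument is essentially the comparison used in [5].

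Section 3, which is not needed for Theorem 1, uses the same proof to characterise (1) when the bound $\|X\|^2\le b\,s(X)$ is dropped.

## 2. Proof of Theorem 1

For a positive random variable $Z$, put
$$L_0(Z)=\mathbb E\log Z,\qquad L_m(Z)=\frac1m\log\mathbb EZ^m\quad(m=1,2,\dots).$$
Each $L_m$ is monotone in $Z$ and adds over independent factors. By Jensen's inequality, $L_0\le L_m$.

Let $\gamma_1,\dots,\gamma_N$ be independent standard normal variables, independent of the matrices.

**Lemma.** *Let $Q=\sum_k a_k\gamma_k^2$, where $\sum_k a_k=1$ and $0\le a_k\le a$ for a constant $a$. The weights $a_k$ may be random, provided they are independent of $(\gamma_k)$. Then*
$$\mathbb E\log^2Q\le16a,\qquad L_m(Q)\le L_0(Q)+4am\quad(m=0,1,2,\dots).$$

*Proof.* We may assume $a\le1$. Let $q>-1/2$. Then $\mathbb EQ^q<\infty$; for $q<0$ this follows from the convexity bound $Q^q\le\sum_k a_k|\gamma_k|^{2q}$.

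Gaussian integration by parts [10] says that $\mathbb E\gamma_kf(\gamma_k)=\mathbb Ef'(\gamma_k)$ whenever $f$ is locally absolutely continuous and $\mathbb E|f'(\gamma_k)|<\infty$. With all other variables fixed, it applies to $f=\gamma_kQ^q$, since $|f'|\le(1+2|q|)Q^q$. Multiplying by $a_k$ and summing over $k$ gives
$$\mathbb EQ^{q+1}=\mathbb E\big[(1+2qW)\,Q^q\big],\qquad W=\frac1Q\sum_k a_k^2\gamma_k^2\in[0,a].$$
Take first $q=0,1,\dots,m-1$, and then $q=-1/4$. Since $\mathbb EQ=1$, we obtain
$$\mathbb EQ^m\le\prod_{q=0}^{m-1}(1+2aq)\le e^{am(m-1)},\qquad \mathbb EQ^{-1/4}\le\frac{\mathbb EQ^{3/4}}{1-a/2}\le1+a.$$

The inequality $t^2\le e^t+e^{-t}-2$, with $t=\frac14\log Q$, now gives $\mathbb E\log^2Q\le16a$. By Jensen's inequality, $L_0(Q)\ge-4\log\mathbb EQ^{-1/4}\ge-4a$. Hence, for $m\ge1$,
$$L_m(Q)-L_0(Q)\le a(m-1)+4a\le4am.$$
The case $m=0$ is trivial. ∎

**Step 0: normalisation.** Divide each $X_i$ by $\sigma$ in case (G), and by $s(X_i)^{1/2}$ in case (B). The matrices remain i.i.d. and rotationally invariant. In case (G), the quantity $\log\|\Pi_n\|^2-2n\lambda$ is unchanged. In case (B) it changes by $\sum_i(\log s(X_i)-\mathbb E\log s(X))$, whose $L^1$ norm is at most $\sqrt{Vn}$.

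So assume that $\sigma=1$ or $s(X)=1$, respectively, and put $a=b/N$. It suffices to prove
$$\mathbb E\,\big|\log\|\Pi_n\|^2-2n\lambda\big|\le3+\log(8bn)+4\sqrt{an}.\tag{2}$$

**Step 1: factorisation.** Put $R=|Xv|^2$. For orthogonal $U$ we have $|XUv|=|U^{\mathsf T}XUv|$, so the law of $R$ does not depend on the unit vector $v$. By induction on $n$, any random vector $x$ independent of the matrices satisfies
$$|\Pi_nx|^2\overset d=|x|^2R_1\cdots R_n,\tag{3}$$
where the $R_i$ are independent copies of $R$, independent of $x$.

**Step 2: one factor.** Let $g=N^{-1/2}(\gamma_1,\dots,\gamma_N)$. For every integer $m\ge0$,
$$L_m(|g|^2)\le4am,\qquad L_m(R)\le2\lambda+4am,\qquad \operatorname{Var}\log R\le16a.\tag{4}$$
The first bound is the lemma with weights $1/N\le a$, together with $L_0(|g|^2)\le\log\mathbb E|g|^2=0$. In case (G), $R\overset d=|g|^2$, so the lemma also gives the other two.

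In case (B), the lemma applies to $|Xg|^2\overset d=|g|^2R_1$. The weights are the eigenvalues of $X^{\mathsf T}X/N$, which sum to $1$ and are at most $a$. In particular, $\log R$ is square integrable. Both $L_m-L_0$ and $\operatorname{Var}\log$ are nonnegative and add over independent factors, so the lemma's bounds on them pass from $|g|^2R_1$ to $R_1$. This proves (4).

**Step 3: the operator norm.** First note that
$$L_m(\gamma_1^2)\ge\log(m+1)-2\qquad(m=0,1,2,\dots).\tag{5}$$
For $m\ge1$ this follows from $\mathbb E\gamma_1^{2m}=(2m-1)!!\ge m!\ge(m/e)^m$. For $m=0$, the density of $|\gamma_1|$ is at most $1$, so $\mathbb E\log\gamma_1^2\ge\int_0^1\log (t^2)\,dt=-2$.

Let $w$ be a unit top right singular vector of $\Pi_n$. Then
$$\|\Pi_n\|^2\langle w,g\rangle^2\le|\Pi_ng|^2,$$
and $\langle w,g\rangle$ is an $\mathcal N(0,1/N)$ variable independent of $\Pi_n$. Apply $L_m$ to both sides. Using $L_0\le L_m$ and (5) on the left, and (3) and (4) on the right, we get
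$$\mathbb E\log\|\Pi_n\|^2+\log\frac{m+1}N-2\;\le\;L_m(|g|^2)+nL_m(R)\;\le\;2n\lambda+8amn.$$
Choose $m=\lfloor N/(8bn)\rfloor$, which may be $0$. Then $8amn\le1$ and $N/(m+1)\le8bn$, so
$$\mathbb E\log\|\Pi_n\|^2\le2n\lambda+3+\log(8bn).\tag{6}$$

**Step 4: conclusion.** By (3) and (4), the variable $S=\log|\Pi_nv|^2$ has mean $2n\lambda$ and variance at most $16an$. Hence $\mathbb E|S-2n\lambda|\le4\sqrt{an}$. The difference $\log\|\Pi_n\|^2-S$ is nonnegative, and by (6) its mean is at most $3+\log(8bn)$. The triangle inequality gives (2). This proves Theorem 1, and with it Kargin's theorem. ∎

**Remark.** The term $\log n$ in (6) is sharp. In case (G) with $\sigma=1$, fix $n$ and let $N\to\infty$. Then $\lambda\to0$, and it is known that $\|\Pi_n\|^2\to(n+1)^{n+1}/n^n>n$ in probability; see [6] and its references. Inequality (6) is a finite-dimensional counterpart of Kargin's linear bound on the squared norm of a product of normalised free random variables [7].

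## 3. A necessary and sufficient condition

Kargin [8, Section 4] asks which laws of the singular values give uniform convergence. The proof above answers this under his variance assumption. Put
$$\beta(X)=\frac{\|X\|^2}{s(X)}\in[1,N],\qquad B_n=\max_{i\le n}\beta(X_i).$$

**Theorem 2.** *Suppose that for each $N$ the matrices are i.i.d., rotationally invariant and almost surely nonzero, with $\operatorname{Var}\log s(X)\le V$. Then for all $n,N\ge1$,*
$$\mathbb E\,\big|\log\|\Pi_n\|^2-2n\lambda-\log B_n\big|\le3+\log(8n)+(8+\sqrt V)\sqrt n.\tag{7}$$
*Consequently, the uniform convergence (1) holds if and only if*
$$\lim_{t\to\infty}\;t\,\sup_N\mathbb P\{\log\beta(X)>t\}=0.\tag{8}$$

*Proof.* As in Step 0, we may assume $s(X)=1$, at a cost of $\sqrt{Vn}$. By rotational invariance we may write $X_i=U_i^{\mathsf T}A_iU_i$, where the $A_i$ are copies of $X$, the $U_i$ are Haar orthogonal matrices, and all are independent.

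Let $\mathbb E'$ denote expectation given $A_1,\dots,A_n$. Under this conditioning the $X_i$ are independent and rotationally invariant, and $B_n=\max_i\|A_i\|^2$ is a constant. Put
$$\mu_i=\mathbb E'\log|X_iv|^2\le\log\mathbb E'|X_iv|^2=0.$$

*Upper bound.* Steps 1–3 apply equally to independent factors with different laws, with $nL_m(R)$ replaced by $\sum_iL_m(R_i)$. Applied conditionally, with $b=B_n$, they give
$$\mathbb E'\log\|\Pi_n\|^2\le\log B_n+\sum_i\mu_i+3+\log(8n).\tag{9}$$

*Lower bound.* Let $j$ be the first index with $\|A_j\|^2=B_n$. Build $\Pi_n$ from $X_j$ by attaching the other factors one at a time, first on the left and then on the right. If the current product $M$ has unit top left and right singular vectors $x$ and $y$, then
$$\|X_iM\|\ge\|M\|\,|X_ix|,\qquad\|MX_i\|\ge\|M\|\,|X_i^{\mathsf T}y|.$$
Each step uses a fresh $U_i$, and $A_i^{\mathsf T}$ has the same singular values as $A_i$. So, conditionally, the successive multipliers are independent, and the one contributed by $X_i$ has the law of $|X_iv|$. Let $\xi_i$ be the logarithm of its square. Since $\mu_j\le0$,
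$$\log\|\Pi_n\|^2\ge\log B_n+\sum_i\mu_i+T,\qquad T=\sum_{i\ne j}(\xi_i-\mu_i).\tag{10}$$

*Proof of (7).* We have $\mathbb E'T=0$. By (9), the nonnegative gap in (10) therefore has mean at most $3+\log(8n)$. Step 2 always applies with $a=1$, both conditionally and unconditionally. Thus each $\xi_i$ has conditional variance at most $16$. Also, the $\mu_i$ are i.i.d. with mean $2\lambda$ and variance at most $\operatorname{Var}\log|Xv|^2\le16$. Hence $\mathbb E|T|$ and $\mathbb E|\sum_i\mu_i-2n\lambda|$ are each at most $4\sqrt n$, and (7) follows.

*The criterion.* By (7), statement (1) holds if and only if $n^{-1}\log B_n\to0$ in probability, uniformly in $N$. Let $p(t)=\sup_N\mathbb P\{\log\beta(X)>t\}$. For $\delta>0$,
$$\sup_N\mathbb P\{\log B_n>\delta n\}=1-(1-p(\delta n))^n,$$
and this tends to $0$ if and only if $np(\delta n)\to0$. Since $p$ is nonincreasing, that holds for every $\delta>0$ exactly when (8) holds. ∎

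In particular, the almost sure bound $\beta(X)\le b$ in Kargin's theorem can be replaced by $\sup_N\mathbb E(\log\beta(X))^{1+\varepsilon}<\infty$ for some $\varepsilon>0$.

## References

1. A. Barvinok, Estimating $L^\infty$ norms by $L^{2k}$ norms for functions on orbits, *Found. Comput. Math.* 2 (2002), 393–412. arXiv:math/0201020.
2. J. E. Cohen and C. M. Newman, The stability of large random matrices and their products, *Ann. Probab.* 12 (1984), 283–310.
3. H. Furstenberg and H. Kesten, Products of random matrices, *Ann. Math. Statist.* 31 (1960), 457–469.
4. B. Hanin and T. Jiang, Global universality of singular values in products of many large random matrices, arXiv:2503.07872 (2025).
5. B. Hanin and G. Paouris, Non-asymptotic results for singular values of Gaussian matrix products, *Geom. Funct. Anal.* 31 (2021), 268–324. arXiv:2005.08899.
6. K. H. Huang and B. Hanin, Top singular value in sum-products of random matrices, arXiv:2607.04047 (2026).
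7. V. Kargin, The norm of products of free random variables, *Probab. Theory Related Fields* 139 (2007), 397–413. arXiv:math/0611593.
8. V. Kargin, Products of random matrices: Dimension and growth in norm, *Ann. Appl. Probab.* 20 (2010), 890–906. arXiv:0903.0632.
9. H. H. Nguyen, Asymptotic Lyapunov exponents for large random matrices, *Ann. Appl. Probab.* 27 (2017), 3672–3705. arXiv:1607.03172.
10. C. M. Stein, Estimation of the mean of a multivariate normal distribution, *Ann. Statist.* 9 (1981), 1135–1151.
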